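\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Two}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dia}{\operatorname{diag}}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.} }
\newcommand{\fin}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Fourier orbital integrals on $SO(2r+1)$ and $SO(2m+1)$\\ at every finite place.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zinoviev proved that corresponding spherical functions on $SO(5)$ and $PGL(2)$ have matching Fourier orbital integrals, when the residual characteristic is odd and the quadratic algebra defining the period is unramified. We prove this fundamental lemma for $SO(2r+1)$ and $SO(2m+1)$, for all $r>m\geq1$, over every non-archimedean local field, including those of characteristic two. The period and the Fourier coefficient are attached to two arbitrary separable quadratic algebras, which may be wildly ramified. We also prove the converse, and the transfer of all test functions in both directions. The case $m=1$ is that of $SO(2r+1)/SO(2r)$ and $PGL(2)$.
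\end{abstract}

\head{Introduction.}
Let $F$ be a non-archimedean local field and let $r>m\geq1$. Consider the split groups $G=SO(2r+1,F)$ and $H=SO(2m+1,F)$. Fix two separable quadratic $F$-algebras $E_1$ and $E_2$. The first defines a Bessel subgroup $C$ of $G$ with a character $\psi_C$. The reductive part of $C$ is the quasi-split $SO(2r-2m+2)$ of discriminant $E_1$. The second defines a character $\psi_N$ of the unipotent radical $N$ of the parabolic subgroup with Levi factor $GL(1)^m\times SO(2r-2m+1)$. For $m=1$ the group $C$ is a form of $SO(2r)$, and $N$ is abelian. The generic $N$-$C$-double cosets have representatives $l(a)$, with $a$ diagonal in $GL(m,F)$. The Fourier orbital integral of $f\in C_c^\infty(G)$ is
\begin{equation}\label{orbG}
\Psi(a,f)=\int_N\int_C f(n\,l(a)\,c)\,\psi_N(n)\psi_C(c)\,dc\,dn .
\end{equation}

On $H$ take a maximal unipotent subgroup $N'$ with a generic character, and the Bessel subgroup $C'$ attached to the third quadratic algebra $E_3\subset E_1\otimes E_2$. Let $\eta$ be the quadratic character of $E_1$, composed with the spinor norm. For $f'\in C_c^\infty(H)$ put
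\begin{equation}\label{orbH}
\Psi'(a,f')=\int_{N'}\int_{C'} f'(n\,l(a)\,c)\,\psi_{N'}(n)\psi_{C'}(c)\,\eta(c)\,dc\,dn .
\end{equation}
There is a lifting of unramified representations from $H$ to $G$, which appends $\frac12,\frac32,\dots,r-m-\frac12$ to the exponents. Our main result is that two spherical functions satisfy
$$
\Psi(a,f)=|\det a|^{m-r}\,\Psi'(a,f')\qquad\text{for all }a
$$
if and only if their Satake transforms correspond under this lifting. There is no condition on $F$, $E_1$ or $E_2$.

Suppose that $r=2$, $m=1$, the residual characteristic is odd, and $E_1=E_2$ is split or unramified. Then the ``if'' part is the theorem of Zinoviev [Z]. It had been conjectured by Flicker and Mars, who treated the unit element, in their work on the $SO(4)$-periods of Saito--Kurokawa lifts (see [F]). Zinoviev asked for an extension to $SO(n)/SO(n-1)$. For odd $n$, where the partner group is $PGL(2)$, this is our case $m=1$. The same comparison is one of the rank one cases of a conjecture of Mao, Wan and Zhang [MWZ, \S1.4], left there for later work.

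The closest earlier results pass through the metaplectic group. Jacquet [J] compared $PGL(2)$ with the double cover of $SL(2)$. Mao and Rallis [MR1], [MR2] compared $SO(2r+1)$ with the double cover of $Sp(2m)$ for $r\geq m$. In characteristic zero, composing two such comparisons leads to the existence of transfer, and to the fundamental lemma for odd residual characteristic and unramified data. We claim no novelty in that range. For $m=1$ and $F=\mathbb Q_p$, the remaining cases are in substance the identity between Kloosterman sums and sums of genus characters due to Kohnen [K, Prop.~5], which was extended in [GKZ] and [AAW]. Apart from this, we know of no earlier fundamental lemma for these integrals with ramified data or in residual characteristic two, although such places occur in every application over a number field. The identity of Wan [Wa] for $SO(2r+1)/SO(2r)$ involves a different unipotent period, one which factors through a constant term.

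The proof in [Z] evaluates the Mellin transforms of both sides. We follow instead the idea of Mao and Rallis, and obtain both test functions from one vector in a Weil representation. We use a single quadratic space of even dimension on which $G$ and $H$ both act, so no covering group appears and characteristic two is allowed. For $m=1$ the link between the two sides is a form of the Fourier transform on a quadric cone, studied in [KM] and [GK]. The ramified case rests on a vector which is fixed by the integral symplectic group and transforms by $\eta$ under the maximal compact subgroup of $H$. For $m=1$ it is a local version of the genus character of [GKZ], as used in the twisted theta kernels of [BO]. The step from the unit element to the whole Hecke algebra uses constant terms, as in Rallis [R]. Archimedean fields and global questions are not treated here.

\head{0. Statement of results.}
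Let $R$ be the ring of integers of $F$ and $\varpi$ a uniformizer. The additive character $\psi$ is trivial on $R$ and non-trivial on $\varpi^{-1}R$. Write $x^\top$ for the transpose of $x$, and $\ep$ for the row $(0,\dots,0,1)$ of length $m$. Let $U\subset GL(m,F)$ be the upper unipotent group, and put $\psi_U(u)=\psi(\sum u_{i,i+1})$.

Both sides come from one construction, which depends on an integer $r\geq m$ and on a quadratic algebra with a generator,
$$
E=F[\tau],\qquad \tau^2-t\tau+\nu=0,\qquad t,\nu\in R,\qquad D=t^2-4\nu\neq0 .
$$
Put $\bar\tau=t-\tau$ and $\delta=\tau-\bar\tau$, so that $\delta^2=D$. On $W=F^r\oplus F^r\oplus E$, with coordinates $x_i,y_i,\gamma$, take the forms
$$
Q=\sum x_iy_i+\gamma\bar\gamma,\qquad (v,v')=Q(v+v')-Q(v)-Q(v').
$$
Let $e_i$ and $e_i^*$ be the bases of the two copies of $F^r$, so that $(e_i,v)=y_i$. Put
$$
V=\delta^\perp=F^r\oplus F^r\oplus F,\qquad L=R^r\oplus R^r\oplus R .
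$$
Let $G$ be the stabilizer of $\delta$ in $SO(W)$, where in characteristic two $SO(W)$ is the kernel of the Dickson invariant. Restriction to $V$ identifies $G$ with the split group $SO(V)$. The stabilizer $K$ of $L$ is a hyperspecial maximal compact subgroup.

Let $W_0$ be the orthogonal complement of the $e_i,e_i^*$ with $i\leq m$, and put $V_0=V\cap W_0$. A {\em frame} is a row $v=(v_1,\dots,v_m)\in W^m$. Matrices act on frames from the right. We write $v=(x,y,z)$, where $z\in W_0^m$ and the $j$th columns of $x,y\in M_m(F)$ are the remaining coordinates of $v_j$. For frames $\zeta,z$ let $[\zeta,z]$ be the matrix with entries $(\zeta_i,z_j)$. Define elements of $SO(W)$ by
\begin{equation}\label{ln}
l(a)v=(a^{-\top}x,\ ay,\ z),\qquad
n(\zeta,\sigma)v=(x-[\zeta,z]+\sigma y,\ y,\ z+\zeta y).
\end{equation}
Here $a\in GL(m,F)$, $\zeta\in W_0^m$, and $\sigma\in M_m(F)$ satisfies $\sigma_{ii}=-Q(\zeta_i)$ and $\sigma+\sigma^\top=-[\zeta,\zeta]$. The $n(\zeta,\sigma)$ with $\zeta\in V_0^m$ form the unipotent radical $N_P$ of a parabolic subgroup $P$ of $G$, with Levi factor $GL(m,F)\times SO(V_0)$. Put $N=N_P\,l(U^\top)$. A linear form $\ell$ on $V_0$, integral on $L\cap V_0$, gives the character
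$$
\psi_N\bigl(n(\zeta,\sigma)\,l(u^\top)\bigr)=\psi(\ell(\zeta_m))\,\psi_U(u).
$$

Let $X$ be the set of linearly independent frames on whose span $Q$ vanishes. Put
$$
S=\{(x,y,z)\in X;\ z\in\tau\ep+V_0^m\},\qquad v^0=(-\nu\,\ep^\top\ep,\ 1,\ \tau\ep)\in S .
$$
The Bessel subgroup $C$ consists of the $c\in G$ with $cv^0=v^0u$ for some $u\in U$, and then $\psi_C(c)=\psi_U(u)$. For $m=1$ the set $S$ is an affine quadric, and $C\simeq SO(W_0)$ is the stabilizer of a point.

Now let $r>m$. Choose $\tau_1$ and $\tau_2$ such that $R[\tau_i]$ is the maximal order of $E_i$. Put $\tau_3=\tau_1\otimes\bar\tau_2+\bar\tau_1\otimes\tau_2$ and $E_3=F[\tau_3]$. Then
$$
t_3=t_1t_2,\qquad \nu_3=t_2^2\nu_1+D_1\nu_2,\qquad D_3=D_1D_2 .
$$
We apply the construction twice.
\begin{itemize}
\item With $r$, $\tau=\tau_1$ and $\ell=x_{m+1}-\nu_2y_{m+1}+t_2\gamma$ it gives $G,K,N,C,S$.
\item With $m$ in place of $r$, $\tau=\tau_3$ and $\ell=\gamma$ it gives $H,K',N',C',S'$.
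\end{itemize}
Objects of the second kind carry a prime, except for $l(a)$, $n(\zeta,\sigma)$ and $v^0$. Let $\eta$ be the character of $F^\times$ attached to $E_1$. Its composite with the spinor norm of $H$ is also written $\eta$. It is trivial on the root subgroups, and $\eta(l(a))=\eta(\det a)$. The Haar measure of a subgroup of $G$ or $H$ gives volume one to its intersection with $K$ or $K'$. The integrals (\ref{orbG}) and (\ref{orbH}) are now defined.

\head{Definition.} We say that $f\in C_c^\infty(G)$ and $f'\in C_c^\infty(H)$ are {\em matching} if $\Psi(a,f)=|\det a|^{m-r}\Psi'(a,f')$ for all diagonal $a\in GL(m,F)$.
\medskip

For $\lambda\in\mathbb C^m$ take the unramified principal series of $GL(m,F)$ with exponents $\lambda$, and the trivial representation of $SO(V_0)$. Let $\pi_\lambda$ and $\pi'_\lambda$ be the representations of $G$ and $H$ obtained by normalized induction from $P$ and $P'$.

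\head{Definition.} Spherical functions $f\in C_c(K\backslash G/K)$ and $f'\in C_c(K'\backslash H/K')$ are {\em corresponding} if $\tr\pi_\lambda(f)=\tr\pi'_\lambda(f')$ for all $\lambda$.
\medskip

Let $\mathcal O(G)$ be the largest quotient of $C_c^\infty(G)$ on which $f(g)\mapsto f(n^{-1}gc^{-1})$ acts by $\psi_N(n)\psi_C(c)$. Define $\mathcal O(H)$ in the same way, with $\psi_{N'}(n)\psi_{C'}(c)\eta(c)$. Write $[f]$ for the class of $f$.

\head{Theorem.} {\em Let $F$ be any non-archimedean local field, $r>m\geq1$, and $E_1,E_2$ any separable quadratic $F$-algebras.

(1) Spherical functions $f$ and $f'$ are matching if and only if they are corresponding.

(2) There is an isomorphism $\cT:\mathcal O(G)\to\mathcal O(H)$ such that $f$ and $f'$ are matching whenever $\cT[f]=[f']$. In particular every test function on either group has a matching function on the other.

(3) Corresponding spherical functions satisfy $\cT[f]=[f']$.}
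\medskip

Part (3) extends the fundamental lemma to all equivariant distributions, including those carried by the singular double cosets. For $m=1$ we have $H=PGL(2,F)$. Put $n(s)=\bigl(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\bigr)$.

\head{Corollary.} {\em Let $m=1$ and $\tau_1=\tau_2$. If $f$ and $f'$ are corresponding and $\alpha\in F^\times$, then $\Psi(\alpha^{-1},f)$ is the product of $\eta(\alpha)\,\psi((2\nu-t^2)\alpha)\,|\alpha|^{r-1}$ and
$$
\int_F\int_{F^\times}f'\left(n(s)\Two{0}{1}{-1}{0}n\Bigl(\frac1{D\alpha}\Bigr)\Two{c}{0}{0}{1}n\Bigl(-\frac1D\Bigr)\right)\psi(s)\eta(c)\,d^\times c\,ds ,
$$
where $R^\times\cap(1+DR)$ has volume one.}
\medskip

If $D$ is a unit, the last matrix can be dropped and $\eta$ can be absorbed into $f'$. For $r=2$ and odd residual characteristic this is the identity of [Z], up to the normalization of the additive characters and of the representatives. In the ramified case the only new feature is the translation by $n(-1/D)$.

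The proof is organized as follows. In Section I we show that the $K$-orbits on $S$ are classified by lattices in $F^m$, and we embed $S'$ in $X$. In Section II we define two maps $p$ and $p'$ from a Weil representation $\Omega$ to functions on $S$ and $S'$. Both are coinvariant maps, and $p\Phi$ and $p'\Phi$ have matching orbital integrals, up to one constant, for every $\Phi\in\Omega$. In Section III we find a vector $\Phi^0$ which gives the unit elements on both sides, and we compare the actions of the two Hecke algebras on it.

\sect{I. The space $S$, its $K$-orbits, and the group $H$.}

\noindent{\bf I.1. The parabolic subgroup.}
In I.1 and I.2 the integer $r\geq m$ and the element $\tau$ are arbitrary, so the results apply to $H$ as well. The group $K$ is generated by the integral points of the diagonal torus and of the root subgroups for the simple roots and their negatives. Formula (\ref{ln}) with $m=r$, and the same formula with $x$ and $y$ interchanged, show that $K$ preserves $L+R\tau$.

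We have $l(a)n(\zeta,\sigma)l(a)^{-1}=n(\zeta a^{-1},a^{-\top}\sigma a^{-1})$. So the modulus character of $P$ at $l(a)$ is $\Delta(a)=|\det a|^{m-2r}$. Let $Z$ be the group of all $n(0,\sigma)$; here $\sigma$ is alternating. If $y$ is invertible and $z$ is given, the frames $(x,y,z)\in X$ form one free $Z$-orbit. Hence $N_P$ acts simply transitively on the frames in $S$ with a given invertible $y$.

\head{I.2. The $K$-orbits.}
For $v=(x,y,z)\in S$ define a module of rows,
$$
M(v)=\{((e,v_1),\dots,(e,v_m));\ e\in L\}.
$$
It contains the rows of $x$ and $y$, and $M(kvu)=M(v)u$ for $k\in K$, $u\in U$. Call $v$ {\em reduced} if $y$ is invertible and $M(v)=R^my$. For example $l(a)v^0$ is reduced if $a=\dia(a_1,\dots,a_m)$ and $|a_m|\geq1$.

\head{Proposition 1.1.} {\em (1) Every $K$-orbit in $S$ contains a reduced frame.

(2) If $n\in N_P$ and both $v$ and $nv$ are reduced, then $n\in K$. Two frames in $S$ with the same $M(v)$ lie in the same $K$-orbit.

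(3) If $R[\tau]$ is the maximal order of $E$, then $\ep\in M(v)$ for all $v\in S$.}

\pf (1) By Witt's theorem and the Iwasawa decomposition we may assume that $v_1,\dots,v_{m-1}$ span $\langle e_1^*,\dots,e^*_{m-1}\rangle$. Let $L_1\subset L$ be spanned by $1$ and the $e_i,e_i^*$ with $i\geq m$. Then $M(v)$ is spanned by the first $m-1$ rows of $y$ and by $(L_1,v_m)\ep$. The fractional ideal $(L_1,v_m)$ is non-zero. Otherwise $v_m$ would lie in $\langle v_1,\dots,v_{m-1}\rangle+F\delta$, which is impossible since $v\in X$ and $Q(\delta)\neq0$. The $SO(L_1)$-orbit of $e_m$ contains $e_i,e_i^*$ $(i\geq m)$ and $e_m^*+1-e_m$, so it spans $L_1$. After moving $v$ by $SO(L_1)$ we may therefore assume that $(e_m,v_m)$ generates $(L_1,v_m)$. Then $v$ is reduced.

(2), (3) Let $v$ be reduced and write $vy^{-1}=(x_1,1,z_1)$. The vectors of this frame pair integrally with $L$. So their coordinates in $F^r\oplus F^r$ are integral, and their components in $E$ have integral trace. These components have integral norm too, because $Q$ vanishes. Hence they lie in the maximal order. Their coefficients of $\tau$ form the row $\ep y^{-1}$, which gives (3).

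If $n=n(\zeta,\sigma)$ and $nv$ is reduced, the same applies to $nvy^{-1}=(x_1-[\zeta,z_1]+\sigma,1,z_1+\zeta)$. Hence $\zeta\in L^m$ and $\sigma$ is integral, so $n\in K$. Finally, two frames with the same $M(v)$ can be made reduced by (1), and can then be given the same $y$ by $l(GL(m,R))$. \fin

In particular $G$ is transitive on $S$, and $G/C=S/U$. Let $C_c^\infty(S,\psi)$ be the space of locally constant $\phi$ on $S$, compactly supported modulo $U$, with $\phi(vu)=\psi_U(u)^{-1}\phi(v)$. Put
$$
\phi_f(gv^0)=\int_Cf(gc)\psi_C(c)\,dc,\qquad
\Psi(a,\phi)=\int_N\phi(n\,l(a)v^0)\psi_N(n)\,dn .
$$
The map $f\mapsto\phi_f$ identifies $\mathcal O(G)$ with the $(N,\psi_N)$-coinvariants of $C_c^\infty(S,\psi)$. On $H$ the same holds for $\phi'_{f'}=\phi_{\eta f'}$. We have
\begin{equation}\label{PsiS}
\Psi(a,\phi_f)=\Psi(a,f),\qquad \Psi(a,\phi'_{f'})=\eta(\det a)\Psi'(a,f').
\end{equation}
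If $k\in C\cap K$ and $kv^0=v^0u$, then $R^mu=R^m$, so $\psi_C(k)=1$. Hence $\phi^0=\phi_{1_K}$ is the $K$-invariant element supported on $Kv^0U$ with $\phi^0(v^0)=1$.

Let $\mu_i(v)$ be the volume of the projection of $M(v)$ to the first $i$ coordinates. The product $\mu=\mu_1\cdots\mu_m$ is invariant under $K\times U$.

\head{Lemma 1.2.} {\em Let $\phi\in C_c^\infty(S,\psi)$ transform under $K$ by a character which is trivial on $N_P\cap K$ and on $l(SL(m,R))$.

(1) If $\ep\in M(v)\subset R^m$ and $\phi(v)\neq0$, then $v\in Kv^0$.

(2) If $a$ is diagonal, $|a_m|\geq1$, and $\mu\leq\mu(l(a)v^0)$ on the support of $\phi$, then $\Psi(a,\phi)=\phi(l(a)v^0)$.}

\pf (1) Write $M(v)=R^mau$ with $a$ diagonal and $u\in U$. The hypothesis gives $|a_i|\leq1$ and $|a_m|=1$. By Proposition 1.1, $v\in Kl(a)v^0u$, so $\phi(l(a)v^0)\neq0$. Let $u_i(s)\in U$ be the elementary matrix with entry $s$ at $(i,i+1)$. Suppose that $|a_i|<|a_{i+1}|$, and take $s\in\varpi^{-1}R$ with $\psi(s)\neq1$. Then $k=au_i(s)a^{-1}$ lies in $SL(m,R)$. The frames $l(a)v^0u_i(s)$ and $l(k)l(a)v^0$ are reduced with the same $y$, so $\phi$ takes the same value on them. This forces $\psi(s)=1$, a contradiction. Hence all $a_i$ are units and $M(v)=R^m$.

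(2) Let $v=n\,l(u^\top a)v^0$ with $n\in N_P$, $u\in U$. Then $M(v)\supset R^mu^\top a$, and the first $i$ rows show that $\mu_i(v)\geq|a_1\cdots a_i|=\mu_i(l(a)v^0)$. If $\phi(v)\neq0$, all these are equalities. For $i=m$ this says that $v$ is reduced. For $i=1,2,\dots$ in turn it says that the $i$th column of $u^\top$ is integral. So $l(u^\top a)v^0$ is reduced too, and $n\in K$. The integral is thus over $N\cap K$, where the integrand is constant. \fin

\noindent{\bf I.3. The action of $H$ on $W$.}
From now on $\tau=\tau_1$, $E=E_1$, and $O=R[\tau]$. Put
$$
\xi=e^*_{m+1}-\nu_2e_{m+1}+t_2\tau/\delta\in W_0 .
$$
Then $(\xi,\tau)=0$, and $(\zeta,\xi)=\ell(\zeta)$ for $\zeta\in V_0$. Define $j:W'\to W$ by
$$
j(x,y,s+s'\tau_3)=(-x/D,\ y,\ s/\delta+s'\xi).
$$
Since $\delta\bar\delta=-D$, we have $-D\,Q(s/\delta+s'\xi)=s^2+t_3ss'+\nu_3s'^2$. So $j$ multiplies the quadratic form by $-1/D$. We let $H$ act on $W$ through $j$ on $j(W')$, and trivially on its orthogonal complement. Then $l(a)$ acts as $l(a)$, and $n(s,\sigma)$ acts as $n(s/\delta,-\sigma/D)$. The group $H$ fixes $j(V')^\perp=V_0$ pointwise, and
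$$
j(S')=\{(x,y,z)\in X;\ z\in\xi\ep+(F\delta)^m\}.
$$

If $D$ is a unit, then $R[\tau_3]$ is a maximal order. Indeed $\tau_3=t_2\tau_1-\delta\tau_2$ gives $O[\tau_3]=O[\tau_2]$, and this ring is integrally closed because $O$ is \'etale over $R$.

We shall need the rank one subgroup of $H$. Identify $W_1=Fe_m\oplus Fe_m^*\oplus E$ with the space of hermitian matrices by
\begin{equation}\label{herm}
(x,y,\gamma)\longmapsto Y=\Two{Dx}{\delta\gamma}{\overline{\delta\gamma}}{y},\qquad Q(Y)=\det Y/D .
\end{equation}
The group $PGL(2,F)$ acts by $Y\mapsto hYh^\top/\det h$. It is the stabilizer of $1\in E$ in $SO(W_1)$, that is, the subgroup $SO(3)$ of $H$. On it $\eta(h)=\eta(\det h)$. The lattice $j(L')\cap W_1$ consists of the integral symmetric matrices over $F$. By I.1, $K'$ is generated by $l(GL(m,R))$ and this copy of $PGL(2,R)$.

\sect{II. Transfer of orbital integrals.}

\noindent{\bf II.1. The Weil representation.}
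Put $\Sigma=Sp(2m,F)$ and $\Gamma=Sp(2m,R)$. They are generated by the elements
$$
\bm(a)=\Two{a}{0}{0}{a^{-\top}},\qquad \bn(b)=\Two{1}{b}{0}{1}\ \ (b=b^\top),\qquad J=\Two{0}{1}{-1}{0}
$$
which they contain. Let $\Sigma_0$ be the group of all $\bn(b)$. If $W_*$ is the sum of $E$ and some hyperbolic planes, $\Sigma$ acts smoothly on $C_c^\infty(W_*^m)$, commuting with $O(W_*)$, by
\begin{align*}
\omega(\bm(a))\varphi(v)&=\eta(\det a)|\det a|^{\dim W_*/2}\varphi(va),\\
\omega(\bn(b))\varphi(v)&=\psi\Bigl(\sum_ib_{ii}Q(v_i)+\sum_{i<k}b_{ik}(v_i,v_k)\Bigr)\varphi(v),\\
\omega(J)\varphi(v)&=\kappa\int\varphi(v')\psi(\tr[v,v'])\,dv' .
\end{align*}
The measure is self-dual, and $\kappa\neq0$ depends only on $E,\psi,m$; see [We]. This includes characteristic two. There Weil's construction gives a projective representation with these formulas, which is linear on a long root $SL(2)$ by [JL, Prop.~1.3]; and a central extension of $\Sigma$ which splits over that subgroup is trivial [Ma].

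Let $\widetilde W$ be the sum of $W$ and $m$ further hyperbolic planes. Write its frames as $(x,y,x',y',z)$, and put $\Omega=C_c^\infty(\widetilde W^m)$. The group $O(W)$ acts on $\Omega$ in two ways: by $\rho$ through $(x,y,z)$, and by $\rho'$ through $(x',y',z)$. In $\widetilde W$, the first copy of $V$ and the second copy of $j(V')$ are orthogonal complements of each other. The group $G$ fixes the latter pointwise and $H$ fixes the former. So $(g-1)(h-1)=0=(h-1)(g-1)$, and $\rho(G)$ commutes with $\rho'(H)$.

For $w=(y,x^*)\in M_{m,2m}(F)$ put
$$
\cF\Phi(w;x',y',z)=\int_{M_m(F)}\Phi(x,y,x',y',z)\,\psi(\tr x^\top x^*)\,dx .
$$
From (\ref{ln}) and the formulas for the generators we get
\begin{align}
\cF(\omega(g)\Phi)(w;\cdot)&=\omega(g)\bigl[\cF\Phi(wg;\cdot)\bigr],\label{F1}\\
\cF(\rho(l(a))\Phi)(w;\cdot)&=|\det a|^{-m}\cF\Phi(a^{-1}w;\cdot),\label{F2}\\
\cF(\rho(n(\zeta,\sigma))^{-1}\Phi)(w;x',y',z)&=\psi\bigl(\tr([\zeta,z]-\sigma y)^\top x^*\bigr)\,\cF\Phi(w;x',y',z+\zeta y).\label{F3}
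\end{align}
The transform $\cF'\Phi(w';x,y,z)$ in the variable $x'$ satisfies the same formulas with $\rho'$. We also use $\cF$ for functions on $W^m$, where $x',y'$ are absent.

\head{II.2. The maps $p$ and $p'$.}
Put $w_0=(0,1)\in M_{m,2m}(F)$. For $v\in X$ define
$$
A\Phi(v)=\int_{\Sigma_0\backslash\Sigma}\cF'(\omega(g)\Phi)(w_0;v)\,dg,\qquad
A'\Phi(v)=\int_{\Sigma_0\backslash\Sigma}\cF(\omega(g)\Phi)(-w_0;v)\,dg .
$$
We give $\Gamma$, $GL(m,R)$ and $U(R)$ volume one, and normalize $dg$ so that the Iwasawa decomposition reads
\begin{equation}\label{Iw}
A\Phi(v)=\int_\Gamma\int_{GL(m,F)}\eta(\det a)|\det a|^{r-m}\,\cF'(\omega(k)\Phi)\bigl((0,a^{-\top});va\bigr)\,da\,dk .
\end{equation}
There is a similar formula for $A'$. On the support of the integrand $va$ and $a^{-1}$ are bounded. So the integral converges, and $A\Phi$ and $A'\Phi$ are locally constant on $X$, with supports bounded in $W^m$. The map $A$ carries $\rho$, and $A'$ carries $\rho'$, to the natural action of $O(W)$ on functions on $X$. Since $a^{-1}w_0=w_0\bm(a^\top)$, formulas (\ref{F1})--(\ref{F3}) give
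\begin{equation}\label{cross}
\begin{aligned}
A'(\rho(l(a))\Phi)(v)&=\eta(\det a)|\det a|^{-r}A'\Phi(va^{-\top}),\\
A'(\rho(n(\zeta,\sigma))\Phi)(v)&=\psi(\tr[\zeta,z])\,A'\Phi(v).
\end{aligned}
\end{equation}
The exponent is $-m-(r+1)+(m+1)$, the last term coming from the modulus of $\Sigma_0$. The same formulas hold for $A$ and $\rho'$, with $\psi(-\tr[\zeta,z])$. Define functions on $S$ and $S'$ by
$$
p\Phi(v)=\int_UA\Phi(vu)\psi_U(u)\,du,\qquad p'\Phi(v)=\int_UA'\Phi(j(v)u)\psi_U(u)\,du .
$$

\head{Proposition 2.1.} {\em The map $p'$ identifies the coinvariants of $\Omega$ under $\Sigma$ and $(\rho(N),\psi_N)$ with $C_c^\infty(S',\psi)$. The map $p$ identifies the coinvariants under $\Sigma$ and $(\rho'(N'),\psi_{N'})$ with $C_c^\infty(S,\psi)$.}

\pf We use the following case of [BZ, 6.9 and 6.15]. Let a unipotent group with a character act algebraically on the base of an equivariant $l$-sheaf. Suppose that each orbit has a point fixed by a subgroup which acts trivially on the stalk and on which the character is non-trivial. Then the twisted coinvariants of the compactly supported sections vanish. Recall also that twisted coinvariants under a unipotent group form an exact functor.

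By (\ref{cross}), $p'$ factors through the coinvariants. Regard $\cF\Phi$ as a section over the space of matrices $w$, on which $N$ acts through $w\mapsto u^\top w$. If $w$ has rank less than $m$, its orbit contains a matrix with a zero row, say the $i$th. If $i<m$, take the subgroup of all $l(u_i(s)^\top)$. If $i=m$, take the subgroup of all $n(e\ep,-Q(e)\ep^\top\ep)$ with $e\in V_0$. By (\ref{F2}) and (\ref{F3}) it acts trivially on the stalk, and $\psi_N$ is non-trivial on it. So we may replace $\Omega$ by the subspace of sections supported on the matrices of rank $m$. We take its coinvariants in four steps.

{\em (i)} By (\ref{F3}), $Z$ acts by multiplication with characters depending on $w$. Its coinvariants are the sections over the set where $y\,x^{*\top}$ is symmetric. This set is the orbit $-w_0\Sigma\simeq\Sigma_0\backslash\Sigma$.

{\em (ii)} By (\ref{F1}) these sections form the representation of $\Sigma$ compactly induced from the $\Sigma_0$-module $C_c^\infty(W^m)$. Its $\Sigma$-coinvariants are the $\Sigma_0$-coinvariants of that module. They equal $C_c^\infty(\overline X)$, where $\overline X$ is the set of all frames on whose span $Q$ vanishes. The quotient map is the integral defining $A'$.

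{\em (iii)} By (\ref{cross}), taking $(N_P,\psi_N)$-coinvariants is restriction to the frames with $\tr[\zeta,z]=(\zeta_m,\xi)$ for all $\zeta\in V_0^m$. This condition means $z\in\xi\ep+(F\delta)^m$.

{\em (iv)} The element $l(u^\top)$ now acts by right translation by $u^{-1}$. If a frame in (iii) is dependent, then so are its first $m-1$ vectors, since they lie in $j(V')$ and the last does not. Its $U$-orbit then contains a frame with $v_i=0$ for some $i<m$, which is fixed by all $u_i(s)$. So only $j(S')$ contributes. There $U$ acts freely and properly, and integration against $\psi_U$ identifies the coinvariants with $C_c^\infty(S',\psi)$.

The proof for $p$ is the same, with $V_0$ and $F\delta$ interchanged. In step (iii) one uses that $-(z_i,1/\delta)$ is the coefficient of $\tau$ in $z_i$. \fin

\noindent{\bf II.3. Comparison of the integrals.}
Let $\beta$ be $\xi$ or $0$, and let $y\in GL(m,F)$. Choose frames $v_y=(*,y,\tau\ep)$ and $v'_y=(*,y,\beta\ep)$ in $X$. Each is unique up to $Z$. Put
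$$
I_\beta(y,\Phi)=\int_{N_P}A\Phi(n(\zeta,\sigma)v_y)\,\psi((\zeta_m,\beta))\,dn,\qquad
I'_\beta(y,\Phi)=\int_{N_{P'}}A'\Phi(nv'_y)\,\psi_{N'}(n)\,dn .
$$

\head{Proposition 2.2.} {\em There is a constant $c_0\neq0$ such that, for all $\Phi$ and $y$,
$$
I'_\beta(y^\top,\Phi)=c_0\,\eta(\det y)\,|\det y|^{r-m}\,I_\beta(y,\Phi).
$$}
\pf The sign $\doteq$ means equality up to a non-zero factor independent of $\Phi$, $\beta$ and the variables. Let $\widetilde\Phi(w,w';z)$ be the transform of $\Phi$ in both $x$ and $x'$. Put
$$
B(y,\cdot)=\int_\Sigma\omega(g)\bigl[\widetilde\Phi((y,0)g,\,w_0g;\cdot)\bigr]dg,\qquad
B'(y,\cdot)=\int_\Sigma\omega(g)\bigl[\widetilde\Phi(-w_0g,\,(y,0)g;\cdot)\bigr]dg .
$$
The integrands have compact support in $g$, so both functions lie in $C_c^\infty(W_0^m)$. By (\ref{F1}),
$$
B(y,z)=\int_\Sigma\int_{M_m(F)}\cF'(\omega(g)\Phi)(w_0;x,y,z)\,dx\,dg .
$$
Integrate first over $\Sigma_0$. The symmetric matrices $b$ are dual to the quadratic forms on $F^m$. The map which sends $x$ to the quadratic form of the frame $(x,y,z)$ is affine and onto, and its fibre over $0$ is a $Z$-orbit. The substitutions $x\mapsto y^\top x$ and $\sigma\mapsto y^\top\sigma y$ have Jacobians $|\det y|^m$ and $|\det y|^{m-1}$. So Fourier inversion gives
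$$
|\det y|\,B(y,z)\doteq\int_ZA\Phi(nv)\,dn\qquad\text{for }v=(*,y,z)\in X ,
$$
and likewise for $B'$ and $A'$. Hence
\begin{align}
I_\beta(y,\Phi)&\doteq|\det y|\int_{V_0^m}B(y,\tau\ep+\zeta y)\,\psi((\zeta_m,\beta))\,d\zeta,\label{I1}\\
I'_\beta(y^\top,\Phi)&\doteq|\det y|\int_{F^m}B'(y^\top,\beta\ep+\delta^{-1}sy^\top)\,\psi(s_m)\,ds.\label{I2}
\end{align}

The element $g_0=\bm(y^{-\top})J$ satisfies $-w_0g_0=(y,0)$ and $(y^\top,0)g_0=w_0$. Replacing $g$ by $g_0g$ we find $B'(y^\top,\cdot)=\omega(g_0)B(y,\cdot)$, that is,
$$
B'(y^\top,z')\doteq\eta(\det y)|\det y|^{-(r-m+1)}\int_{W_0^m}B(y,z)\,\psi(\tr[z,z'y^{-\top}])\,dz .
$$
For $z'=\beta\ep+\delta^{-1}sy^\top$ the argument of $\psi$ is $((zy^{-1})_m,\beta)+\sum_is_i(z_i,1/\delta)$. The integral over $s$ in (\ref{I2}) therefore restricts $z$ to $\tau\ep+V_0^m$. Put $z=\tau\ep+\zeta y$. The Jacobian is $|\det y|^{2r-2m+1}$, and $((zy^{-1})_m,\beta)=(\zeta_m,\beta)$ because $(\tau,\beta)=0$. Now compare with (\ref{I1}). \fin

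By definition $\Psi(a,p\Phi)$ is the integral of $I_\xi(u_1^\top au_2,\Phi)\psi_U(u_1u_2)$ over $U\times U$, and $\Psi(a,p'\Phi)$ is the same integral of $I'_\xi$. All these integrals are over compact sets, as $A\Phi$ and $A'\Phi$ have bounded supports. Transposition interchanges $u_1$ and $u_2$. We conclude that
\begin{equation}\label{match}
\Psi(a,p'\Phi)=c_0\,\eta(\det a)\,|\det a|^{r-m}\,\Psi(a,p\Phi)\qquad(\Phi\in\Omega).
\end{equation}

\sect{III. The spherical functions.}

\noindent{\bf III.1. The genus character.}
The different of $O$ is $\delta O$, and the conductor of $\eta$ is $DR$. Consider the following lattices in $W_0$ and $W$, and their duals:
\begin{align*}
\Lambda_0&=R^{r-m}\oplus R^{r-m}\oplus O, & \Lambda&=R^m\oplus DR^m\oplus\Lambda_0,\\
\Lambda_0^*&=R^{r-m}\oplus R^{r-m}\oplus\delta^{-1}O, & \Lambda^*&=D^{-1}R^m\oplus R^m\oplus\Lambda_0^* .
\end{align*}
Let $\varphi^0$ be the characteristic function of $\Lambda_0^m$. Let $\Gamma_1$ be the group of $k\in\Gamma$ with $w_0k\equiv w_0$, where congruences are modulo $DM_{m,2m}(R)$. It is generated by $\bn(b)$ and $J\bn(Db)J^{-1}$ with $b$ integral, and by the $\bm(a)$ which it contains. All of these fix $\varphi^0$, since $Q$ is integral on $\Lambda_0$ and $DQ$ is integral on $\Lambda_0^*$.

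\head{Definition.} Define $\Theta_0$ and $\Theta$ in $C_c^\infty(W^m)$ by
$$
\cF\Theta_0(w;z)=\begin{cases}\varphi^0(z)&\text{if }w\equiv w_0,\\0&\text{otherwise,}\end{cases}
\qquad\quad \Theta=\sum_{k\in\Gamma/\Gamma_1}\omega(k)\Theta_0 .
$$

The function $\Theta$ is fixed by $\Gamma$. By (\ref{F1}),
\begin{equation}\label{Th}
\cF\Theta(w;\cdot)=\omega(k)\varphi^0\quad\text{if }wk\equiv w_0,\ k\in\Gamma,
\end{equation}
and $\cF\Theta(w;\cdot)=0$ if there is no such $k$. The $\Lambda^m$-periodic functions supported on $\Lambda^{*m}$ form a $\Gamma$-stable space. It contains $\Theta_0$, hence also $\Theta$.

The definition makes sense for $r=m=1$, where $W=W_1$. Under (\ref{herm}), $\Lambda^*$ is then the lattice of hermitian matrices over $O$. Put $Y[\alpha]=\bar\alpha^\top Y\alpha$ for $\alpha\in O^2$. If $Y\in\Lambda^*$, $Q(Y)\in R$ and some $Y[\alpha]$ is a unit, put $\chi(Y)=\eta(Y[\alpha])$. Otherwise put $\chi(Y)=0$. This is well defined. Indeed, a form in $\Lambda^*$ with a unit value $b_1$ is $GL(2,O)$-equivalent to $\dia(b_1,b_2)$, and $Q(Y)\in R$ means $b_2\in DR$. The definition gives
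\begin{equation}\label{chi}
\chi(hYh^\top/\det h)=\eta(\det h)\chi(Y)\qquad(h\in GL(2,R)).
\end{equation}

\head{Lemma 3.1.} {\em If $r=m=1$ and $E$ is ramified, then $\Theta$ is a multiple of $\chi$.}

\pf Let $\eta_0$ be $\eta$ on $R^\times$ and $0$ on the rest of $F$. As $\eta$ has conductor $DR$, there is a Gauss sum $\mathfrak g\neq0$ with
\begin{equation}\label{G1}
\int_{R^\times}\eta(u)\psi(ub/D)\,du=\mathfrak g\,\eta_0(b)\qquad(b\in F).
\end{equation}
The norm carries the Haar probability measure of $O$ to the measure $(1+\eta(u))du$ on $R$. Hence
\begin{equation}\label{G2}
\int_O\psi(b\gamma\bar\gamma/D)\,d\gamma=1_{DR}(b)+\mathfrak g\,\eta_0(b)\qquad(b\in R).
\end{equation}
We claim that for $Y\in\Lambda^*$,
\begin{equation}\label{G3}
\int_{R^\times}\int_{O^2}\eta(u)\,\psi(uY[\alpha]/D)\,d\alpha\,du=\mathfrak g\operatorname{vol}(R^\times)\,\chi(Y).
\end{equation}
If no $Y[\alpha]$ is a unit, both sides vanish by (\ref{G1}). Otherwise we may take $Y=\dia(b_1,b_2)$ with $b_1$ a unit. By (\ref{G2}) the left side is then
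$$
\mathfrak g\,\eta(b_1)\int_{R^\times}\bigl(1_{DR}(b_2)+\mathfrak g\,\eta_0(ub_2)\bigr)du .
$$
The second term integrates to zero, and (\ref{G3}) follows.

Now $Y[\alpha]/D=(Y,Y_\alpha)$, where $Y_\alpha\in\Lambda^*$ is the adjugate of $\alpha\bar\alpha^\top$, and $Q(Y_\alpha)=0$. By (\ref{G3}), $\omega(J)\chi$ is supported on the union of the cosets $-uY_\alpha+\Lambda$. On these cosets $Q$ is integral. So $\chi$ and $\omega(J)\chi$ are both fixed by $\bn(R)$, and therefore $\chi$ is fixed by $\Gamma=SL(2,R)$.

Every $w\in F^2$ is $\Gamma$-equivalent to some $(0,x^*)$. By (\ref{F1}) it suffices to compare $\cF\chi$ and $\cF\Theta$ at these points. We have $\chi(x,0,\gamma)=\eta_0(Dx)1_O(\gamma)$. So $\cF\chi((0,x^*);\gamma)=|D|^{-1}\mathfrak g\,\eta_0(x^*)1_O(\gamma)$ by (\ref{G1}). On the other hand (\ref{Th}) gives $\cF\Theta((0,x^*);\gamma)=\eta_0(x^*)1_O(\gamma)$. \fin

We return to arbitrary $r>m$.

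\head{Proposition 3.2.} {\em (1) $\Theta(kv)=\eta(k)\Theta(v)$ for all $k\in K'$.

(2) If $E$ is ramified and $\Theta(x,y,z)\neq0$, then the rows of $Dx$ and $y$ span $R^m$.}

\pf (1) If $D$ is a unit, $\Theta$ is the characteristic function of $\Lambda^m$. The generators of $K'$ in I.3 preserve $\Lambda$, and $\eta$ is trivial on them. So assume that $E$ is ramified.

Let $a\in GL(m,R)$. If $wk\equiv w_0$, then $a^{-1}wk\bm(a^{-\top})\equiv w_0$. Since $\omega(\bm(a^{-\top}))\varphi^0=\eta(\det a)\varphi^0$, formulas (\ref{F2}) and (\ref{Th}) prove the claim for $l(a)$.

For $PGL(2,R)$ we use that $\Theta$ is a multiple of the $\Gamma$-average of $\Theta_0$, and we average in stages. First average over the $\bm(a)$, where $a\in U(R)$ differs from $1$ only in the last column. In $\cF\Theta_0$ this replaces the conditions $x^*_{mi}\in DR$ $(i<m)$ by $x^*_{mi}\in R$. Write $W=W_1\oplus W_2$, with $W_2$ the sum of the other hyperbolic planes. Up to a constant the result is
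$$
\Theta_2\otimes\theta_1\otimes\dots\otimes\theta_m ,
$$
where $\Theta_2$ is a function on $W_2^m$ and $\theta_i$ is a function of the $W_1$-component of $v_i$. For $i<m$, $\theta_i$ is the characteristic function of $R\oplus DR\oplus O$. This lattice is dual to that of the hermitian matrices over $O$, so $PGL(2,R)$ preserves it. The factor $\theta_m$ is the function $\Theta_0$ of the case $r=m=1$.

Next average over the copy of $SL(2,R)$ in $\Gamma$ which acts on the columns $m$ and $2m$ of $w$. It acts through the vector $v_m$ only. It fixes $\Theta_2$, because the first $m-1$ rows of $w_0$ vanish in these two columns and $R^{r-m}\oplus R^{r-m}$ is self-dual. By Lemma 3.1 the averaging turns $\theta_m$ into a multiple of $\chi$. By (\ref{chi}) the new product transforms under $PGL(2,R)$ by $\eta$. So does its $\Gamma$-average, since the two actions commute.

(2) The rows are integral, as $v=(x,y,z)$ lies in $\Lambda^{*m}$. Suppose that they do not span $R^m$. We have $\Theta(va)=\eta(\det a)\Theta(v)$ for $a\in GL(m,R)$, so we may assume that the first columns of $Dx$ and $y$ are divisible by $\varpi$. Invariance under the $\bn(b)$ gives $Q(v_1)\in R$. The component $\gamma\in E$ of $v_1$ therefore satisfies $D\gamma\bar\gamma\in\varpi R$. So $\delta\gamma$ and $\delta$ both lie in the maximal ideal of $O$, and $D\gamma\in\varpi O$. It follows that $\varpi^{-1}Dv_1\in\Lambda$. Choose a unit $u\in1+\varpi^{-1}DR$ with $\eta(u)=-1$. By periodicity $\Theta(v)=\Theta(v\dia(u,1,\dots,1))=-\Theta(v)$, a contradiction. \fin

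\noindent{\bf III.2. The unit elements.}
Define $\Phi^0\in\Omega$ by
$$
\Phi^0(x,y,x',y',z)=1_{M_m(R)}(x)\,1_{M_m(R)}(y)\,\Theta(x',y',z).
$$
It is fixed by $\Gamma$, and it transforms under $\rho'(K')$ by $\eta$. It is also fixed by $\rho(K)$. Indeed it is a sum of $\Gamma$-translates of the same function with $\Theta_0$ in place of $\Theta$, and that function depends on $(x,y,z)$ through the characteristic function of $(L+R\tau)^m$.

\head{Proposition 3.3.} {\em We have $p\Phi^0=\phi_{1_K}$ and $p'\Phi^0=c_0\,\phi'_{1_{K'}}$.}

\pf Let $v\in S$ and $A\Phi^0(v)\neq0$. By (\ref{Iw}) there is an $a$ such that $a^{-1}$ is integral and $va$ pairs integrally with $L$. So $M(v)\subset R^m$. By Proposition 1.1(3) and Lemma 1.2(1), $p\Phi^0$ is supported on $Kv^0U$. Further, $A\Phi^0(v^0u)=0$ unless $u$ is integral, and then $v^0u\in Kv^0$. For $v=v^0$ only $a\in GL(m,R)$ contributes to (\ref{Iw}), and the integrand is $1$. So $p\Phi^0(v^0)=1$, which proves the first formula.

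Let $v=(x,y,\tau_3\ep+s)\in S'$ and $A'\Phi^0(jv)\neq0$. The analogue of (\ref{Iw}) shows that
$$
jv=(-x/D,\ y,\ \xi\ep+s/\delta)=\tilde vb,\qquad b\in M_m(R),\quad\Theta(\tilde v)\neq0 .
$$
In particular $jv\in\Lambda^{*m}$. As $\xi\in\Lambda_0^*$, the entries of $x,y,s$ are integral, and $M(v)\subset R^m$. We claim that $\ep\in M(v)$. If $D$ is a unit, this follows from I.3 and Proposition 1.1(3). If not, Proposition 3.2(2) shows that the rows of $x$ and $y$ span $R^mb$, so $R^mb\subset M(v)$. Pairing the equality $jv=\tilde vb$ with $e_{m+1}\in\Lambda$ gives $\ep\in R^mb$, and the claim follows.

By Lemma 1.2(1), $p'\Phi^0$ is supported on $K'v^0U$. By Lemma 1.2(2) and (\ref{match}) at $a=1$, its value at $v^0$ is $c_0$. Since $c_0\neq0$ and $p'\Phi^0$ transforms by $\eta$, the character $\eta$ is trivial on $C'\cap K'$. Hence $\phi'_{1_{K'}}(v^0)=1$. This function also transforms by $\eta$ and is supported on $K'v^0U$, which proves the second formula. \fin

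\noindent{\bf III.3. The Hecke algebras.}
For a spherical function $f$ on $G$ define a spherical function on $GL(m,F)$ by
$$
f^P(b)=\Delta(b)^{-1/2}\int_{N_P}\int_{SO(V_0)}f(n\,l(b)\,g)\,dg\,dn .
$$
Its Satake transform is $\tr\pi_\lambda(f)$. So $f$ and $f'$ are corresponding exactly when $f^P=f'^{P'}$. We have $f'^{P'}(b^{-1})=f'^{P'}(b)$, since $\lambda\mapsto-\lambda$ lies in the Weyl group of $H$.

\head{Proposition 3.4.} {\em If $f$ and $f'$ are corresponding, then $p(\rho(f)\Phi^0)=p(\rho'(\eta f')\Phi^0)$.}

\pf Let $\mathbf e=(e_1,\dots,e_m)\in X$. For $\Phi\in\Omega$ define a function on $G\times H$,
$$
T_\Phi(g,h)=\eta(h)\,A'(\rho(g)\rho'(h)\Phi)(\mathbf e).
$$
It is left invariant under $N_P$ by (\ref{cross}), and under $N_{P'}$ because this group fixes $\mathbf e$. It is left invariant under $SO(V_0)$, because this group fixes $\mathbf e$ and $\rho=\rho'$ on it. From (\ref{cross}) and $l(b)\mathbf e=\mathbf eb^{-\top}$ we get
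$$
T_\Phi(l(b)g,l(b)h)=|\det b|^{-r}T_\Phi(g,h)=(\Delta\Delta')^{1/2}(b)\,T_\Phi(g,h).
$$
The function $T_{\Phi^0}$ is right invariant under $K\times K'$. Hence
$$
T_{\Phi^0}(l(b),l(b'))=\Delta(b)^{1/2}\Delta'(b')^{1/2}\,\vartheta(b^{-1}b')
$$
with $\vartheta$ biinvariant under $GL(m,R)$. By the Iwasawa decomposition, replacing $\Phi^0$ by $\rho(f)\Phi^0$ replaces $\vartheta$ by $f^P*\vartheta$. Replacing it by $\rho'(\eta f')\Phi^0$ replaces $\vartheta$ by $\vartheta*f'^{P'}$. These two functions are equal, since the spherical Hecke algebra of $GL(m,F)$ is commutative.

Put $\Phi=\rho(f)\Phi^0-\rho'(\eta f')\Phi^0$. We have shown that $T_\Phi=0$. So $A'\Phi$ vanishes on $H\mathbf e$, which by Witt's theorem is $X\cap j(V')^m$. Hence $I'_0(y,\Phi)=0$ for all $y$, and Proposition 2.2 gives $I_0(y,\Phi)=0$.

Suppose that the $K$-invariant function $A\Phi$ is non-zero on $S$. Its support is bounded, so we can choose $v=(x,y,z)\in S$ in it with $M(v)$ maximal. We may take $v$ reduced. For $n\in N_P$ we have $M(nv)\supset R^my=M(v)$. So $A\Phi(nv)\neq0$ only if $nv$ is reduced, and then $n\in K$. Thus $I_0(y,\Phi)=A\Phi(v)\neq0$, a contradiction. Therefore $p\Phi=0$. \fin

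\head{Proposition 3.5.} {\em If $f$ is spherical and $\Psi(a,f)=0$ for all $a$, then $f^P=0$.}

\pf By Proposition 1.1 the support of $\phi_f$ is a finite union of sets $Kl(a)v^0U$ with $|a_m|\geq1$. Lemma 1.2(2), applied to one on which $\mu$ is largest, shows that $\phi_f=0$. For $b\in GL(m,F)$ put
$$
\cR\phi(b)=\Delta(b)^{-1/2}\int_{N_P}\phi(n\,l(b)v^0)\,dn .
$$
Since $\phi_f=f*\phi^0$ and $SO(V_0)v^0\subset N_Pv^0$, the Iwasawa decomposition gives $f^P*\cR\phi^0=\cR\phi_f=0$.

If $\cR\phi^0(b)\neq0$, then $R^mb\subset R^mu$ for some $u\in U$. So $\cR\phi^0$ vanishes for $|\det b|>1$. Its restriction $\phi_1$ to $|\det b|=1$ is supported on $GL(m,R)U$, and $\phi_1(ku)=\psi_U(u)^{-1}$. Suppose that $f^P\neq0$, and let $f_1$ be its restriction to the largest value of $|\det|$ on its support. Then $f_1*\phi_1=0$. For each character of the spherical Hecke algebra of $GL(m,F)$ there is an unramified Whittaker eigenfunction with value $1$ at the identity [Sh]. Pairing $f_1*\phi_1$ with it over $GL(m,F)/U$, we find that the Satake transform of $f_1$ vanishes. This is a contradiction. \fin

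\noindent{\bf Proof of the Theorem.}
By Proposition 2.1, $p$ and $p'$ identify the coinvariants of $\Omega$ under $\Sigma$, $(N,\psi_N)$ and $(N',\psi_{N'})$ with $\mathcal O(G)$ and $\mathcal O(H)$. Put $\cT=c_0^{-1}p'\circ p^{-1}$. Part (2) follows from (\ref{PsiS}) and (\ref{match}).

Let $f$ and $f'$ be corresponding, and put $\Phi=\rho'(\eta f')\Phi^0$. By Propositions 3.3 and 3.4,
$$
p\Phi=f*\phi_{1_K}=\phi_f,\qquad p'\Phi=c_0\,(\eta f')*\phi'_{1_{K'}}=c_0\,\phi'_{f'} .
$$
This proves (3), and shows that $f$ and $f'$ are matching.

Conversely, let $f$ and $f'$ be spherical and matching. Let $q$ be the order of the residue field. The Satake transforms on either group are the symmetric polynomials in the variables $q^{\lambda_i}+q^{-\lambda_i}$. Giving constant values to $r-m$ of $r$ variables is a surjective map on symmetric polynomials. So some $f_1$ corresponds to $f'$. Then $f-f_1$ has vanishing orbital integrals, and Proposition 3.5 gives $f^P=f_1^P=f'^{P'}$. This proves (1). \fin

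\noindent{\bf Proof of the Corollary.}
Here $E_3=F\times F$ and $\tau_3=(b_1,b_2)$, with $b_1=t^2-2\nu$, $b_2=2\nu$ and $b_1-b_2=D$. Identify $(x,y,(\gamma_1,\gamma_2))\in W'$ with $Y=\bigl(\begin{smallmatrix}-x&\gamma_1\\ \gamma_2&y\end{smallmatrix}\bigr)$. The group $H=PGL(2,F)$ acts by $hYh^\top/\det h$. Then $l(a)=\dia(1,a)$, $\psi_{N'}(n(s))=\psi(s)$, and $v^0=(b_1,1)^\top(b_2,1)$. So $C'$ consists of the elements $h_0\dia(c,1)h_0^{-1}$, where $h_0=\bigl(\begin{smallmatrix}b_1&b_2\\1&1\end{smallmatrix}\bigr)$. In $PGL(2,F)$ we have
$$
l(a)h_0=n\Bigl(\frac{b_1}a\Bigr)\Two{0}{1}{-1}{0}n\Bigl(\frac aD\Bigr)\Two{a/D}{0}{0}{1},\qquad
h_0^{-1}K'=\Two{D}{0}{0}{1}n\Bigl(-\frac1D\Bigr)K' .
$$
The second relation shows that $C'\cap K'$ is given by $c\in R^\times\cap(1+DR)$. Substitute both relations in (\ref{orbH}) with $a=\alpha^{-1}$, replace $s$ by $s-b_1\alpha$ and $c$ by $c\alpha$, and apply the Theorem. \fin

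\sect{References}

\noindent[AAW] N. Andersen, G. Anderson, A. Woodall, The Weil bound for generalized Kloosterman sums of half-integral weight, arXiv:2309.08528.

\noindent[BZ] I. Bernstein, A. Zelevinskii, Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field, {\em Uspekhi Mat. Nauk} 31 (1976), 5--70.

\noindent[BO] J. H. Bruinier, K. Ono, Heegner divisors, $L$-functions and harmonic weak Maass forms, {\em Ann. of Math.} 172 (2010), 2135--2181.

\noindent[F] Y. Flicker, Cusp forms on $GSp(4)$ with $SO(4)$-periods, {\em Int. J. Number Theory} 7 (2011), 855--919.

\noindent[GKZ] B. Gross, W. Kohnen, D. Zagier, Heegner points and derivatives of $L$-series II, {\em Math. Ann.} 278 (1987), 497--562.

\noindent[GK] N. Gurevich, D. Kazhdan, Fourier transform on a cone and the minimal representation of even orthogonal group, preprint, 2023.

\noindent[J] H. Jacquet, On the nonvanishing of some $L$-functions, {\em Proc. Indian Acad. Sci. Math. Sci.} 97 (1987), 117--155.

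\noindent[JL] H. Jacquet, R. P. Langlands, {\em Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\noindent[KM] T. Kobayashi, G. Mano, The Schr\"odinger model for the minimal representation of the indefinite orthogonal group $O(p,q)$, arXiv:0712.1769.

\noindent[K] W. Kohnen, Fourier coefficients of modular forms of half-integral weight, {\em Math. Ann.} 271 (1985), 237--268.

\noindent[MR1] Z. Mao, S. Rallis, Howe duality and the trace formula, {\em Pacific J. Math.} 191 (1999), no.~2.

\noindent[MR2] Z. Mao, S. Rallis, Jacquet modules of the Weil representations and families of relative trace identities, {\em Compositio Math.} 140 (2004), 855--886.

\noindent[MWZ] Z. Mao, C. Wan, L. Zhang, BZSV duality for some strongly tempered spherical varieties, arXiv:2310.17837.

\noindent[Ma] H. Matsumoto, Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es, {\em Ann. Sci. \'Ecole Norm. Sup.} 2 (1969), 1--62.

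\noindent[R] S. Rallis, Langlands' functoriality and the Weil representation, {\em Amer. J. Math.} 104 (1982), 469--515.

\noindent[Sh] T. Shintani, On an explicit formula for class 1 ``Whittaker functions'' on $GL_n$ over $p$-adic fields, {\em Proc. Japan Acad.} 52 (1976), 180--182.

\noindent[Wa] C. Wan, A relative trace formula identity for non-tempered spherical varieties, arXiv:2512.03320.

\noindent[We] A. Weil, Sur certains groupes d'op\'erateurs unitaires, {\em Acta Math.} 111 (1964), 143--211.

\noindent[Z] D. Zinoviev, Relation of orbital integrals on $SO(5)$ and $PGL(2)$, {\em Israel J. Math.} 106 (1998), 29--78.

\end{document}
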